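\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\title[Contact angles close to $\pi$]{Regularity in dimension five for the capillarity Bernoulli problem with contact angle close to $\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study minimizers of the one-phase Bernoulli functional in a container whose wall carries a prescribed flux. We prove that, if the contact angle is close to $\pi$, the boundary of the wetting region is a $C^{1,\alpha}$ manifold in dimension $d\le5$, and in general its singular set has dimension at most $d-6$. For obtuse angles the Hessian of a solution cannot be expected to stay bounded at the wall, which obstructs arguments of Simons type. We rewrite the stability of a cone as an inequality between two Neumann functions, and we contradict it by means of an explicit divergence-free kernel on $\Sp^3\times\Sp^3$. The proof is not computer-assisted.
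\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $u\ge0$ be a minimizer of the Alt--Caffarelli functional $\int|\nabla u|^2+\ind_{\{u>0\}}$ in an open subset of $\R^d$. By the work of Alt and Caffarelli \cite{AC} and Weiss \cite{W}, the size of the singular part of $\partial\{u>0\}$ is determined by the first dimension in which there is a non-flat one-homogeneous minimizer. Such cones were excluded for $d=3$ by Caffarelli, Jerison and Kenig \cite{CJK} and for $d=4$ by Jerison and Savin \cite{JS}, while De Silva and Jerison \cite{DJ} found one for $d=7$. The dimensions five and six were settled in the recent preprint \cite{OAI}, through a tensor inequality certified by tables of rational coefficients.

Less is known where a free boundary meets a wall at a prescribed angle. Ferreri, Tortone and Velichkov \cite{FTV} introduced the Bernoulli version of this capillarity problem, motivated by flows along a permeable wall. They developed the $\eps$-regularity theory at the wall and gave the bound $d-5$ for the dimension of the singular set. To the best of our knowledge, the dimension five has remained open. Here we settle it for all angles close to $\pi$.

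\subsection{The functional and the assumptions on its coefficients}\label{sub:assumptions}
We write $x=(x',x_d)$, and for $E\subset\R^d$ we set $E^+=E\cap\{x_d>0\}$ and $E'=E\cap\{x_d=0\}$. Once the wall is straightened, the energy takes the form
$$\mathcal F(u)=\int_{B_1^+}\Big(\nabla u\cdot A\nabla u+Q\ind_{\{u>0\}}\Big)dx+2\int_{B_1'}\beta u\,dx'.$$
We assume that $A$, $Q$ and $\beta$ are H\"older continuous, that $A$ is symmetric and uniformly elliptic, and that $\inf Q>0$. We set $a=\sqrt{e_d\cdot Ae_d}$. A \emph{minimizer} is a non-negative $u\in H^1(B_1^+)$ with least energy among the non-negative functions having the same trace on $(\partial B_1)^+$.

We regard $\Omega=\{u>0\}$ as a relatively open subset of the closed half-space, and $\partial\Omega$ is its relative boundary. We call $\Gamma=\partial\Omega\cap\{x_d=0\}$ the \emph{contact set}, and we put $\partial^+\Omega=\partial\Omega\setminus\Gamma$. At a regular point of $\Gamma$, the set $\Omega$ is tangent to a wedge whose opening $\theta$, in the metric determined by $A$, satisfies
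$$\cos\theta=-m,\qquad m=\frac{\beta}{a\sqrt Q}.$$

\subsection{Regularity of the contact set}
Our main result is the following.

\begin{theorem}\label{t:main}
There is a universal constant $\eps_0>0$ with the following property. Let $A$, $Q$, $\beta$ be as in Section \ref{sub:assumptions}, with
$$(1-\eps_0)\,a\sqrt Q<\beta<a\sqrt Q\qquad\text{on }B_1',$$
and let $u$ be a minimizer of $\mathcal F$. Then $\Gamma=\mathrm{Reg}(u)\cup\mathrm{Sing}(u)$, where:
\begin{enumerate}
\item[(i)] near each point of $\mathrm{Reg}(u)$, $\partial\Omega$ is a $C^{1,\alpha}$ hypersurface with $C^{1,\alpha}$ boundary $\Gamma$;
\item[(ii)] $\mathrm{Sing}(u)$ is closed. It is empty if $d\le5$, locally finite if $d=6$, and of Hausdorff dimension at most $d-6$ if $d>6$.
\end{enumerate}
\end{theorem}

The change of coordinates in the proof of \cite[Theorem 1.4]{FTV} preserves $m$. Hence the same conclusions hold, in any $C^{1,\alpha}$ container $D$, for the local minimizers of
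$$\int_D\big(|\nabla u|^2+Q\ind_{\{u>0\}}\big)\,dx+2\int_{\partial D}\beta u\,d\HH^{d-1}$$
whenever $(1-\eps_0)\sqrt Q<\beta<\sqrt Q$.

\begin{remark}
The constant $\eps_0$ is obtained by compactness. We do not treat the remaining angles, and we do not claim that the bound $d-6$ is optimal.
\end{remark}

\subsection{Comparison with earlier methods}
For area-minimizing capillary hypersurfaces, Chodosh, Edelen and Li \cite{CEL} obtained improved regularity at extreme angles by passing to a limit problem, which in their case is the Alt--Caffarelli problem. For the other angles we refer to \cite{PTV,WZ}.

In our setting the limit is different. Formally, as $m\to1$, the function $(u-x_d)/(1-m)$ tends to a harmonic function $v$ with $\partial_dv=-\ind_{\{v>0\}}$ on the wall. This is the thin unstable obstacle problem of Allen and Smit Vega Garcia \cite{AS}, a nonlocal problem for which we know of no suitable classification of cones. We use it only as a guide, and pass to the limit directly in the stability inequality.

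The arguments of \cite{JS,OAI} and of \cite[Section 9]{FTV} test stability with functions comparable to a power of $|D^2u|$. In a wedge of opening $\theta>\pi/2$, however, the linearized Neumann problem has solutions of degree $\pi/\theta<2$. One therefore expects $D^2u$ to blow up along $\Gamma$, in which case such test functions have infinite energy. For this reason we use no result from \cite[Section 9]{FTV}. In our range of angles, the proof below covers the dimensions three and four as well.

\section{Outline of the proof of Theorem \ref{t:main} and further results}

Up to a linear change of variables and a constant factor, the blow-ups of a minimizer at a point of $\Gamma$ are global minimizers, in the half-space, of
$$J_m(u,B_R)=\int_{B_R^+}\big(|\nabla u|^2+\ind_{\{u>0\}}\big)\,dx+2m\int_{B_R'}u\,dx'.$$
They satisfy
$$\Delta u=0\ \text{ in }\Omega^+,\qquad|\nabla u|=1\ \text{ on }\partial^+\Omega,\qquad\partial_du=m\ \text{ on }\Omega'.$$
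The \emph{half-plane solutions} are the functions $\big(\sqrt{1-m^2}\,x\cdot e+mx_d\big)_+$, where $e\perp e_d$ is a unit vector. A contact point is \emph{regular} if one of its blow-ups is a half-plane solution.

\subsection{Known results}
We will use the following facts about minimizers of $J_m$ with $0<m\le1$.
\begin{enumerate}
\item[(P1)] They are locally Lipschitz, and $\sup_{B_r^+(x)}u\ge c_d\,r$ for every $x\in\overline\Omega$ \cite[Sections 4 and 5]{FTV}. The constant $c_d$ is independent of $m$. Indeed, lowering $u$ lowers the wall energy, so the proof in \cite{AC} applies unchanged to half-balls.
\item[(P2)] If $m_j\to m$, a locally uniform limit of uniformly Lipschitz minimizers of $J_{m_j}$ minimizes $J_m$. Blow-ups at contact points are non-zero and one-homogeneous. See \cite[Section 6]{FTV} and \cite[Chapter 6]{V}.
\item[(P3)] If $m<1$, the conclusion of Theorem \ref{t:main}(i) holds at regular points, also for variable coefficients \cite[Section 8]{FTV}. For $d=2$, the non-zero one-homogeneous minimizers are half-plane solutions \cite[Section 7]{FTV}.
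\item[(P4)] Away from the wall, $u$ is a viscosity solution of the one-phase problem. If such a solution lies between $(x_d-\eps)_+$ and $(x_d+\eps)_+$ in $B_1$, with $\eps$ small, then its free boundary in $B_{1/2}$ is a graph whose $C^k$ norms tend to zero with $\eps$ \cite{DS,KN}.
\end{enumerate}

\subsection{Homogeneous minimizers}

\begin{definition}
Let $3\le d\le5$ and $0<m<1$. A \emph{regular cone} is a non-zero one-homogeneous global minimizer of $J_m$ for which every point of $\Gamma\setminus\{0\}$ is regular.
\end{definition}

For a regular cone $\partial^+\Omega$ is smooth. Indeed, the blow-ups at its points are invariant in one direction, and so they are flat by \cite{JS}.

\begin{theorem}[Classification of the cones]\label{t:cones}
There is $\eps_0>0$ such that, for $1-\eps_0<m<1$, every regular cone is a half-plane solution.
\end{theorem}

The first step is a pointwise estimate, valid for every obtuse angle.

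\begin{theorem}[A lower bound on the Hessian]\label{t:hessian}
Every regular cone satisfies
$$2u\,D^2u+\big(1-|\nabla u|^2\big)\mathrm{Id}\ge0\qquad\text{in }\Omega.$$
In particular, taking the trace, $|\nabla u|\le1$.
\end{theorem}

\begin{remark}
The bound $|\nabla u|\le1$ is stated in \cite[Lemma 9.5]{FTV}. The argument there uses the identity $\partial_{jdd}u=0$ on the wall, which does not follow from the Neumann condition. The difficulty is that $\partial_d|\nabla u|^2=2m\,\partial_{dd}u$ has no sign on the wall. The Hessian term in Theorem \ref{t:hessian} compensates for this.
\end{remark}

From the gradient bound we deduce that the positivity set is close to a half-space.

\begin{proposition}\label{p:graph}
For every $\delta>0$ there is $m_\delta<1$ such that every regular cone with $m>m_\delta$ satisfies $\partial_du>0$ on $\Omega\cup\partial^+\Omega$ and
$$\Omega^+=\{x_d>\varphi(x')\},$$
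where $\varphi\ge0$ is one-homogeneous and $\delta$-Lipschitz.
\end{proposition}

This does not yet control the contact set, which is the boundary of the zero set of $u(\cdot,0)$ and may a priori become wild as $m\to1$.

\subsection{An inequality on the three-sphere}
For $x,y\in\Sp^3$ we set
\begin{equation}\label{e:variables}
t=x\cdot y,\qquad s=\frac{1-t}2,\qquad z=\frac{1+t}2,\qquad L=-\log s,
\end{equation}
and we define
\begin{equation}\label{e:kernels}
G=\frac{\pi}{8s}\,{}_2F_1\big(\tfrac12,\tfrac12;2;z\big),\qquad N=\frac1{2s}+L-\frac53.
\end{equation}
On functions of $z$, the Laplacian of $\Sp^4$ is $z(1-z)\partial_z^2+(2-4z)\partial_z$. Away from the pole, $\Delta_{\Sp^4}G=\frac94G$ and $\Delta_{\Sp^4}N=3$, and both kernels are asymptotic to $1/(2s)$ as $s\to0$. Thus, up to a common positive factor, and an additive constant in the case of $N$, they are the Green functions of $-\Delta+\frac94$ and $-\Delta$ on $\Sp^4$.

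\begin{theorem}[A two-point inequality]\label{t:two-point}
Let $V$ be a non-zero finite positive measure on $\{(x,\xi)\in\Sp^3\times\Sp^3:\ \xi\cdot x=0\}$. Assume that $V(\{|x-y|<r\})\le Cr^{1/2}$ for all $y$ and $r$, and that
\begin{equation}\label{e:closed}
\int Y(x)\cdot\xi\,dV=0\quad\text{for every smooth divergence-free field $Y$ on }\Sp^3.
\end{equation}
Then
\begin{equation}\label{e:two-point}
\iint G\,(1-\xi\cdot\eta)\,dV(x,\xi)\,dV(y,\eta)>\iint(N-G)\,\xi\cdot\eta\ dV(x,\xi)\,dV(y,\eta).
\end{equation}
\end{theorem}

The model example is the area measure of a closed surface in $\Sp^3$, with $\xi$ its unit normal. In Sections \ref{s:dual} and \ref{s:limit} we show that a sequence of non-flat regular cones with $m\to1$ would produce a measure violating \eqref{e:two-point}.

\subsection{Proof of Theorem \ref{t:main}}
Let $1-\eps_0<m<1$. We claim that, for $d\le5$, every non-zero one-homogeneous minimizer of $J_m$ is a half-plane solution. For $d=2$ this is (P3). For $d\ge3$, a blow-up at $y\in\Gamma\setminus\{0\}$ is invariant in the direction $y$, so by induction it is a half-plane solution. The minimizer is therefore a regular cone, and Theorem \ref{t:cones} proves the claim.

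By (P3), this gives Theorem \ref{t:main} for $d\le5$. For $d\ge6$ we apply Federer's dimension reduction, as in \cite{FTV} and \cite[Chapter 10]{V}, noting that iterated blow-ups have the same parameter $m$. \qed

\section{The lower bound on the Hessian}

We first describe a regular cone near its contact set.

\begin{lemma}\label{l:edge}
Let $u$ be a regular cone, and let $x_j\in\overline\Omega\setminus\Gamma$ converge to $y\in\Gamma\setminus\{0\}$. Then
$$|\nabla u(x_j)|\to1,\qquad\partial_du(x_j)\to m,\qquad u(x_j)|D^2u(x_j)|\to0.$$
\end{lemma}

\begin{proof}
Let $y_j\in\Gamma$ be a point nearest to $x_j$, and set $r_j=|x_j-y_j|$ and $u_j=u(y_j+r_j\,\cdot)/r_j$. By (P3), the sets $\{u_j>0\}$ converge in the $C^1$ sense to the tangent wedge at $y$. By (P1) and (P2), any limit of $u_j$ is a minimizer whose positivity set is this wedge. Its Cauchy data on the slanted face force it to be the half-plane solution.

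By (P4) and the estimates for the Neumann problem, the convergence is smooth up to the boundary away from the edge. The points $(x_j-y_j)/r_j$ stay at unit distance from the edge, and the three quantities in the statement are scale invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hessian}]
Let $\lambda\ge0$ be the largest eigenvalue of $-D^2u$, and set
$$\Phi=\tfrac12|\nabla u|^2+u\lambda.$$
This function is zero-homogeneous. By Lemma \ref{l:edge} it extends continuously to $\overline\Omega\setminus\{0\}$, with $\Phi=\frac12$ on $\partial\Omega\setminus\{0\}$. We have to prove that $c:=\max\Phi\le\frac12$.

Suppose that $c>\frac12$. Then the maximum is attained at some $x_0\in\Omega$, possibly on the wall. In the latter case the even reflection of $u-mx_d$ extends $u$ harmonically to a full neighborhood of $x_0$. The matrix
$$S=uD^2u+\big(c-\tfrac12|\nabla u|^2\big)\mathrm{Id}$$
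is non-negative in $\Omega$. At $x_0$ there is a unit vector $e$ with $D^2u\,e=-\lambda e$, and then $Se=0$.\medskip

\noindent\emph{Step 1. $\nabla S_{ee}(x_0)=0$.} Since $S_{ee}$ has a minimum at $x_0$, only the normal derivative at a point of the wall needs an argument. There $u_{id}=0$ for $i<d$, so we may choose $e$ either horizontal or equal to $e_d$. In both cases $u_{eed}=0$ by the reflection symmetry. Hence
$$0\le\partial_dS_{ee}=m\,u_{ee}-m\,u_{dd}=-m(\lambda+u_{dd})\le0.$$

\noindent\emph{Step 2. $D^2u(x_0)=0$.} Let $p=\nabla u(x_0)$. At $x_0$, Step 1 reads
$$u\nabla u_{ee}=(D^2u+\lambda\,\mathrm{Id})p=Sp/u.$$
Set $\kappa=p\cdot S(x_0)p/u(x_0)^2$, so that $p\cdot\nabla u_{ee}=\kappa$. At $x_0$ we then have
$$\Delta S_{ee}=2p\cdot\nabla u_{ee}-|D^2u|^2=2\kappa-|D^2u|^2,$$
$$p\cdot(\partial_eS)e=-\lambda u_e^2+u\,p\cdot\nabla u_{ee}+\lambda u_e^2=u\kappa.$$
Consider the function $\Psi=X\cdot SX$, where
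$$X(x)=e-\frac{(x-x_0)\cdot e}{u(x_0)}\,p.$$
It is non-negative in $\Omega$, and it vanishes at $x_0$ together with its gradient. Thus $D^2\Psi(x_0)\ge0$, also when $x_0$ lies on the wall. On the other hand,
$$\Delta\Psi(x_0)=\big(2\kappa-|D^2u|^2\big)-4\kappa+2\kappa=-|D^2u(x_0)|^2.$$

\noindent\emph{Step 3. Conclusion.} By Step 2, the subharmonic function $|\nabla u|^2\le2c$ equals $2c$ at $x_0$ and has zero gradient there. By the strong maximum principle, or by Hopf's lemma on the wall, it is constant on the component of $\Omega$ containing $x_0$. Then $u$ is linear on this component. Consequently the component has a free boundary point other than the origin, and this gives $2c=1$, a contradiction.
\end{proof}

\section{Monotonicity of the cones}

We begin with a Liouville theorem for the limiting value $m=1$.

\begin{lemma}\label{l:liouville}
Let $w\not\equiv0$ be a $1$-Lipschitz global minimizer of $J_1$ which vanishes on $\{x_d=0\}$. Then $w=(x_d-c)_+$ for some $c\ge0$.
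\end{lemma}

\begin{proof}
\emph{Case 1. There is a contact point $y$.} Let $w_0$ be a blow-up at $y$. Its trace $g$ on the unit half-sphere is non-zero, vanishes on the equator, and satisfies $\int|\nabla g|^2=(d-1)\int g^2$. So $g$ is a first Dirichlet eigenfunction, and $w_0=\alpha x_d$ with $0<\alpha\le1$. For $0\le\phi\in C_c^\infty(B_1)$ and small $\tau>0$,
$$J_1\big((\alpha x_d-\tau\phi)_+,B_1\big)-J_1(\alpha x_d,B_1)=\tau\Big(\alpha-\frac1\alpha\Big)\int_{B_1'}\phi\,dx'+O(\tau^2),$$
and hence $\alpha=1$.

The function $x_d-w$ is non-negative and superharmonic. If it were not identically zero, Hopf's lemma would bound it from below by a positive multiple of $x_d$ near $y$, which contradicts $\alpha=1$. Thus $w=x_d$.\medskip

\noindent\emph{Case 2. There are no contact points.} Then $w$ vanishes near the wall, and its extension by zero is a viscosity solution of the one-phase problem in $\R^d$. By (P1) and (P2), Case 1 applies to every limit of $w(R\,\cdot)/R$ as $R\to\infty$. So this limit is $(x_d)_+$.

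Using (P1) again, we see that $w(R\,\cdot)/R$ satisfies the flatness assumption of (P4) for all large $R$. Scaling back, the curvature of the free boundary in $B_{R/2}$ is at most $C/R$. The free boundary is therefore a hyperplane, necessarily horizontal, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:graph}]
Let $u_j$ be regular cones with $m_j\to1$, and let $(x_j',r_j)\in\partial^+\Omega_j$. By Theorem \ref{t:hessian}, the functions
$$w_j(x)=\frac1{r_j}u_j\big((x_j',0)+r_jx\big)$$
are $1$-Lipschitz. Since $\partial_dw_j=m_j$ on the wet part of the wall, their traces are $\sqrt{1-m_j^2}$-Lipschitz.

A subsequence converges to a global minimizer $w$ of $J_1$ with $e_d\in\partial\{w>0\}$ and with constant trace $c\ge0$. If $c>0$, the Cauchy data on the wall give $w=x_d+c$, which contradicts $w(e_d)=0$. Thus $c=0$, and $w=(x_d-1)_+$ by Lemma \ref{l:liouville}. By (P1) and (P4), $\nabla w_j(e_d)\to e_d$.

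We have shown that $\partial_du\to1$ uniformly on $\partial^+\Omega$ as $m\to1$. Moreover, $\partial_du=m$ on $\Omega'$ and, by Lemma \ref{l:edge}, on $\Gamma\setminus\{0\}$. Since $\partial_du$ is harmonic and zero-homogeneous, the minimum principle gives $\partial_du\to1$ uniformly on $\overline\Omega\setminus\{0\}$.

As $|\nabla u|\le1$, we obtain $|\nabla_{x'}u|<\delta\,\partial_du$ for $m$ close to $1$. Hence $u$ is non-decreasing in every direction $v$ with $v_d\ge\delta|v'|$, and this proves the proposition.
\end{proof}

\section{A dual form of the stability inequality}\label{s:dual}

Let $u$ be a regular cone which is not a half-plane solution and which satisfies the conclusion of Proposition \ref{p:graph} with $\delta\le1/10$. If $d<5$, we extend $u$ to be constant in $5-d$ further horizontal variables. By Fubini's theorem it remains a minimizer. From now on $d=5$, and we set
$$\Sigma=\Omega^+\cap\Sp^4,\qquad\partial^+\Sigma=\partial^+\Omega\cap\Sp^4,\qquad f=\nabla_{x'}u:\Omega\to\R^4.$$
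Thus $\Sigma$ is a connected Lipschitz domain, whose full boundary in $\Sp^4$ we denote by $\partial\Sigma$. The map $f$ is bounded, zero-homogeneous, and smooth on $\overline\Sigma\setminus\Gamma$. The set $\Gamma\cap\Sp^4$ has finite $\HH^2$ measure, and hence zero capacity in $\Sp^4$.

On $\partial^+\Omega$ let $\nu=-\nabla u$ be the outer normal, and let $H=-u_{\nu\nu}$ be the mean curvature. Differentiating $|\nabla u|=1$ along $\partial^+\Omega$, and $\partial_5u=m$ along the wall, we find
\begin{equation}\label{e:jacobi}
\Delta f=0\ \text{ in }\Omega^+,\qquad\partial_\nu f=Hf\ \text{ on }\partial^+\Omega,\qquad\partial_5f=0\ \text{ on }\Omega'.
\end{equation}

The set $\partial^+\Omega$ is not empty. Otherwise $u$ would be a positive harmonic function of degree one in the half-space, hence a multiple of $x_5$, whose contact points are not regular. Since $u$ is not a half-plane solution, $|\nabla u|\not\equiv1$. Theorem \ref{t:hessian}, Hopf's lemma and Euler's identity now give
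\begin{equation}\label{e:signs}
H=\tfrac12\partial_\nu|\nabla u|^2>0,\qquad f\cdot x'=-x_5\,\partial_5u<0\qquad\text{on }\partial^+\Omega.
\end{equation}

\begin{lemma}\label{l:stability}
We have $f\in H^1(\Sigma)$, and for every $\phi\in H^1(\Sigma)$,
\begin{align}
\int_{\partial^+\Sigma}H\phi^2&\le\int_\Sigma|\nabla\phi|^2+\tfrac94\phi^2,\label{e:stability}\\
\int_\Sigma\nabla f_i\cdot\nabla\phi&=\int_{\partial^+\Sigma}Hf_i\,\phi,\qquad i=1,\dots,4.\label{e:weak}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\R^5\setminus\Gamma)$. Extend $u$ smoothly, with negative values, across $\partial^+\Omega$ near the support of $\psi$, and use the competitors $(u+\tau\psi)_+$. The wall energy is affine in $\tau$. So the second variation is the classical one \cite{CJK}, and
$$\int_{\partial^+\Omega}H\psi^2\le\int_{\Omega^+}|\nabla\psi|^2.$$
Take $\psi=|x|^{-3/2}\zeta(\eps\log|x|)\phi(x/|x|)$ with $\zeta\in C_c^\infty(\R)$, and let $\eps\to0$. This gives \eqref{e:stability} for smooth $\phi$ vanishing near $\Gamma$. Such functions are dense in $H^1(\Sigma)$, and the general case follows from Fatou's lemma.

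By \eqref{e:jacobi}, the same functions $\phi$ satisfy \eqref{e:weak} and
$$\int_\Sigma|\nabla(\phi f)|^2=\int_\Sigma|f|^2|\nabla\phi|^2+\int_{\partial^+\Sigma}H|f|^2\phi^2.$$
Letting $\phi\to1$ in $H^1(\Sigma)$, we obtain $f\in H^1(\Sigma)$. Then \eqref{e:weak} extends by density, thanks to \eqref{e:stability}.
\end{proof}

We define a non-zero finite measure and a unit vector field by
$$\mu=H|f|\,\HH^3\llcorner\partial^+\Sigma,\qquad\xi=f/|f|.$$
Let $G_\Sigma$ and $N_\Sigma$ be the Neumann functions of $-\Delta+\frac94$ and $-\Delta$ on $\Sigma$. Their properties (A1)--(A4) are listed in Appendix \ref{s:green}. From \eqref{e:weak} we get
\begin{equation}\label{e:representation}
\int\xi\,d\mu=0,\qquad\nabla f_i(x)=\int\nabla_xN_\Sigma(x,y)\,\xi_i(y)\,d\mu(y).
\end{equation}

\begin{proposition}\label{p:dual}
We have $\iint G_\Sigma\,d\mu\,d\mu<\infty$ and
\begin{equation}\label{e:dual}
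\iint G_\Sigma(x,y)\big(1-\xi(x)\cdot\xi(y)\big)\,d\mu\,d\mu\le\iint\big(N_\Sigma-G_\Sigma\big)(x,y)\,\xi(x)\cdot\xi(y)\,d\mu\,d\mu.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:weak}, $\int_{\partial^+\Sigma}H|f|^2=\int_\Sigma|\nabla f|^2$. So the Cauchy--Schwarz inequality and \eqref{e:stability} give
$$\Big(\int\phi\,d\mu\Big)^2\le\int_\Sigma|\nabla f|^2\ \int_\Sigma\big(|\nabla\phi|^2+\tfrac94\phi^2\big)\qquad\text{for all }\phi\in H^1(\Sigma).$$
The best constant in such an inequality is the energy of $\mu$ for the kernel $G_\Sigma$. Therefore
$$\iint G_\Sigma\,d\mu\,d\mu\le\int_\Sigma|\nabla f|^2=\iint N_\Sigma(x,y)\,\xi(x)\cdot\xi(y)\,d\mu\,d\mu,$$
where the last integral converges absolutely by (A1). Subtracting $\iint G_\Sigma\,\xi(x)\cdot\xi(y)\,d\mu\,d\mu$ from both sides gives \eqref{e:dual}.
\end{proof}

\begin{remark}
Comparing a vector of Jacobi fields with its modulus is the idea of Sternberg and Zumbrun \cite{SZ}. The left-hand side of \eqref{e:dual} has the form of the nonlocal curvature term in the second variation of the fractional perimeter \cite{DPW}.
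\end{remark}

\section{Compactness and the proof of Theorem \ref{t:cones}}\label{s:limit}

We keep the notation of Section \ref{s:dual}. We extend $\mu$ to the cone by
$$\int\psi\,d\hat\mu=\int_0^\infty\!\!\int\psi(\rho x)\,d\mu(x)\,\rho^2d\rho.$$
In polar coordinates, \eqref{e:weak} becomes
\begin{equation}\label{e:weak-cone}
\int_{\Omega^+}\nabla f_i\cdot\nabla\psi\,dx=\int\psi\,\xi_i\,d\hat\mu\qquad\text{for all }\psi\in C_c^1(\R^5\setminus\{0\}).
\end{equation}

\subsection{The measure $\xi\mu$ is almost a tangential gradient}

\begin{lemma}\label{l:curl}
Let $y\in\partial\Sigma$ and $0<r\le1/10$, and let $Y\in C_c^1(B_r'(y');\R^4)$ be divergence-free. Then
\begin{equation}\label{e:curl}
\Big|\int Y(x')\cdot\xi\,d\hat\mu\Big|\le C\delta^{1/5}\,\|\nabla Y\|_\infty\,r^4\int\frac{d\mu(x)}{(r+|x-y|)^2}.
\end{equation}
Moreover,
\begin{equation}\label{e:radial}
\int|\xi\cdot x'|\,d\mu\le C\delta^{1/5}\mu(\partial\Sigma).
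\end{equation}
Here $C$ is a universal constant.
\end{lemma}

\begin{proof}
Over $B_r'(y')$ we have $|\varphi-y_5|<\delta r$. Choose a cut-off $\zeta(x_5)$ equal to $1$ for $x_5\le y_5+\delta r$ and to $0$ for $x_5\ge y_5+2\delta r$. We use \eqref{e:weak-cone} with $\psi=\zeta Y_i$ and sum over $i$. Since $\partial_5f=\nabla_{x'}\partial_5u$,
$$\int Y\cdot\xi\,d\hat\mu=\int_{\Omega^+}\zeta\,\nabla_{x'}f:\nabla Y+\int_{\Omega^+}\zeta'\,Y\cdot\nabla_{x'}\partial_5u.$$
The horizontal discs over $B_r'(y')$ on which $\zeta'\ne0$ are contained in $\Omega^+$. As $\dive Y=0$, the last integral vanishes.

The radial projection of the support of the first integrand is a set $U\subset\overline\Sigma\cap B_{4r}(y)$ with $|U|\le C\delta r^4$. So the first integral is at most $Cr\|\nabla Y\|_\infty\int_U|\nabla f|$ in absolute value. Now \eqref{e:curl} follows from \eqref{e:representation} and (A3).

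For \eqref{e:radial}, take $\zeta=1$ for $x_5\le\delta$ and $\zeta=0$ for $x_5\ge2\delta$, with $|\zeta'|\le2/\delta$. Since $\partial_5u$ is zero-homogeneous and $u$ is harmonic,
$$x'\cdot\partial_5f=-x_5\,\partial_{55}u=x_5\dive_{x'}f.$$
Using \eqref{e:weak} with $\phi=\zeta x_i$ and summing, we get
$$\int\xi\cdot x'\,d\mu=\int_\Sigma(\zeta+x_5\zeta')\dive_{x'}f.$$
By \eqref{e:representation} and (A3), the right-hand side is at most $C\delta^{1/5}\mu(\partial\Sigma)$ in absolute value. By \eqref{e:signs}, the integrand on the left has a sign.
\end{proof}

\subsection{Absence of concentration}
The kernel $N_\Sigma-G_\Sigma$ has a logarithmic singularity. To pass to the limit in \eqref{e:dual} we therefore need the following estimate.

\begin{lemma}\label{l:morrey}
There are universal constants $\delta_0>0$ and $C$ such that, if $\delta\le\delta_0$, then
$$\mu(B_r(y))\le Cr^{1/2}\mu(\partial\Sigma)\qquad\text{for all }y\in\partial\Sigma,\ r>0.$$
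\end{lemma}

\begin{proof}
By (A1), $\mu(B_r(y))^2\le Cr^2\iint G_\Sigma\,d\mu\,d\mu$. Hence $\sup_{y,r}r^{-1/2}\mu(B_r(y))$ is finite for each cone.

Suppose that the lemma fails along a sequence with $\delta_j\to0$. The inequalities \eqref{e:dual} and \eqref{e:curl} are homogeneous in $\mu$, so we may multiply $\mu_j$ by a constant and assume that this supremum equals $1$. Then $\mu_j(\partial\Sigma_j)\to0$. Choose $y_j\in\partial\Sigma_j$ and $r_j$ with $\mu_j(B_{r_j}(y_j))\ge\frac12r_j^{1/2}$. Necessarily $r_j\to0$.

Let $\sigma_j$ be the image of $r_j^{-3/2}\hat\mu_j$ under $x\mapsto(x-y_j)/r_j$. A subsequence converges locally to a non-zero measure $\sigma$. Since $\delta_j\to0$, it is supported in $\R^4\times\{0\}$, and
\begin{equation}\label{e:growth}
\sigma(B_R)\le CR^{3/2}\qquad\text{for all }R>0.
\end{equation}

By (A2) and the normalization, the right-hand side of \eqref{e:dual} is bounded uniformly in $j$. By (A1), for each fixed $R$,
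$$\frac1{r_j}\iint_{B_{Rr_j}(y_j)\times B_{Rr_j}(y_j)}|\xi_j(x)-\xi_j(y)|^2\,d\mu_j\,d\mu_j\le CR^2r_j\to0.$$
Let $e$ be a subsequential limit of the $\mu_j$-averages of $\xi_j$ on $B_{r_j}(y_j)$. The last estimate shows that $|e|=1$ and that the rescaled vector measures $\xi_j\sigma_j$ converge to $e\sigma$.

The normalization also gives $\int(r_j+|x-y_j|)^{-2}d\mu_j\le Cr_j^{-3/2}$. Hence \eqref{e:curl} implies that $\int Y\cdot e\,d\sigma=0$ for every divergence-free $Y\in C_c^1(\R^4;\R^4)$. Take $Y=(\partial_v\psi)e-(\partial_e\psi)v$, with $v\perp e$ and $\psi\in C_c^\infty(\R^4)$. We find that $\sigma$ is invariant under translations along the three-dimensional space $e^\perp$. Thus $\sigma(B_R)\ge cR^3$ for large $R$, which contradicts \eqref{e:growth}.
\end{proof}

\subsection{Proof of Theorem \ref{t:cones}}
Suppose that there are regular cones with $m_j\to1$ which are not half-plane solutions. By Proposition \ref{p:graph}, they fall within the setting of Section \ref{s:dual} with $\delta_j\to0$. Normalize $\mu_j$ to have mass one, and let $V_j$ be its image under $x\mapsto(x,\xi_j(x))$. A subsequence converges to a probability measure $V$ on $\Sp^3\times\Sp^3$, where the first factor is the equator of $\Sp^4$.

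We check the hypotheses of Theorem \ref{t:two-point}. By \eqref{e:radial}, $\xi\cdot x=0$ on the support of $V$. Lemma \ref{l:morrey} gives the bound $Cr^{1/2}$. By \eqref{e:curl} and homogeneity, the limit of $\xi_j\hat\mu_j$ is curl-free in $\R^4\setminus\{0\}$, and so it is a gradient, this set being simply connected. If $Y$ is divergence-free on $\Sp^3$ and $\chi\in C_c^\infty(0,\infty)$, then $\chi(|x'|)Y(x'/|x'|)$ is divergence-free in $\R^4$. Testing with this field gives \eqref{e:closed}.

We now pass to the limit in \eqref{e:dual}. By (A4), the kernels converge uniformly away from the diagonal. On the left the integrand is non-negative, so the integral is lower semicontinuous. On the right, by (A2) and Lemma \ref{l:morrey}, the region $|x-y|<r$ contributes at most $Cr^{1/2}|\log r|$ for small $r$, uniformly in $j$. Finally, $\int\xi\,dV=0$ by \eqref{e:representation}, so the additive constant in the limit of $N_{\Sigma_j}$ plays no role. We obtain
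$$\iint G\,(1-\xi\cdot\eta)\,dV\,dV\le\iint(N-G)\,\xi\cdot\eta\,dV\,dV,$$
which contradicts Theorem \ref{t:two-point}. \qed

\section{The two-point inequality}

We prove Theorem \ref{t:two-point} by adding to $G-N\,\xi\cdot\eta$ a kernel with zero integral, chosen so that the sum is pointwise positive. This is in the spirit of the two-point calibration and linear programming proofs of isoperimetric inequalities by H\'elein \cite{H} and by Kloeckner and Kuperberg \cite{KK}. We use the variables \eqref{e:variables}, and we set
\begin{equation}\label{e:ell}
\ell=\frac{sL}z=1-\sum_{j\ge1}\frac{z^j}{j(j+1)},\qquad\text{so that}\qquad s\le\ell\le1-\frac z2-\frac{z^2}6-\frac{z^3}{12}.
\end{equation}

\begin{lemma}\label{l:G}
We have $\displaystyle\underline G:=\frac1{2s}-\frac L{8z}\le G\le\frac1{2s}$. In particular, $|N-G|\le C(1+L)$.
\end{lemma}

\begin{proof}
Write $2sG=\sum_{j\ge0}c_jz^j$, where $c_j=\frac\pi4\,\frac{(1/2)_j^2}{j!\,(j+1)!}$. Gauss's formula gives $\sum_jc_j=1$. Wallis's inequality $(1/2)_j/j!\le(\pi j)^{-1/2}$ gives $c_j\le\frac1{4j(j+1)}$ for $j\ge1$. Hence
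\[0\le1-2sG=\sum_{j\ge1}c_j(1-z^j)\le\frac\ell4.\qedhere\]
\end{proof}

\subsection{Kernels with zero integral}
Let $(x,\xi)$ and $(y,\eta)$ be unit tangent vectors with $|t|<1$. We split $\xi$ and $\eta$ into components parallel and orthogonal to the great circle through $x$ and $y$. The product of the signed parallel components, and the scalar product of the orthogonal components, are
$$b_1=-\frac{(\xi\cdot y)(\eta\cdot x)}{1-t^2},\qquad b_2=\xi\cdot\eta-t\,b_1.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:CS}
|b_1|+|b_2|\le1.
\end{equation}

\begin{lemma}\label{l:null}
Let $k_1=F(t)$ be smooth on $[-1,1)$, with $|F|+(1-t)|F'|\le C(1+L)$, and let $k_2=\frac d{ds}(szk_1)$. Then $K=k_1b_1+k_2b_2$ extends continuously to $t=-1$, and $\iint K\,dV\,dV=0$ for every $V$ as in Theorem \ref{t:two-point}.
\end{lemma}

\begin{proof}
We have $k_2=tF-\frac12(1-t^2)F'$. Setting $E=F+\frac t2F'$, we can write
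$$K=k_2\,\xi\cdot\eta-E\,(\xi\cdot y)(\eta\cdot x).$$
Fix $(y,\eta)$ and let $h(x)=\eta\cdot x$. Then $K=Y(x)\cdot\xi$ with $Y=k_2\nabla h-Eh\nabla t$. On $\Sp^3$ we have
$$\Delta h=-3h,\qquad\Delta t=-3t,\qquad\nabla h\cdot\nabla t=-th,\qquad|\nabla t|^2=1-t^2.$$
Therefore, with primes denoting derivatives in $t$,
$$\dive Y=h\,\big(-tk_2'-3k_2-(1-t^2)E'+4tE\big)=0.$$
If $F$ is smooth up to $t=1$, the claim follows from \eqref{e:closed}. In general we replace $F(t)$ by $F((1-\eps)t)$ and let $\eps\to0$. The corresponding kernels are dominated by $C(1+L)$, which is integrable by the growth assumption on $V$.
\end{proof}

\subsection{Choice of the kernel}
Consider the functions
$$w_1=-\frac5{12}\,s,\qquad w_2=-\frac3{10}\,z-\frac38\,z^2,$$
and denote by a dot the derivative with respect to $s=1-z$. The difference $w_1-w_2$ is increasing in $z$ and changes sign in $(\frac25,\frac12)$. Let $w$ be a smooth regularized maximum of $w_1$ and $w_2$ with the following properties:
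\begin{itemize}
\item $w=w_2$ for $z\le\frac25$, and $w=w_1$ for $z\ge\frac12$;
\item $0\le w-\max\{w_1,w_2\}\le10^{-3}$;
\item $\dot w$ is everywhere a convex combination of $\dot w_1$ and $\dot w_2$.
\end{itemize}
In particular,
\begin{equation}\label{e:slope}
-\frac5{12}\le\dot w\le\frac3{10}+\frac34\,z.
\end{equation}
Since $w$ vanishes at both endpoints, we can apply Lemma \ref{l:null} with
$$k_1=\frac{9L}{8z}+\frac w{sz},\qquad k_2=\frac98(L-1)+\dot w.$$
With this choice,
\begin{equation}\label{e:decomposition}
G-N\,\xi\cdot\eta+K=G-M_1b_1-M_2b_2,\qquad M_1=tN-k_1,\qquad M_2=N-k_2.
\end{equation}

\begin{lemma}\label{l:four}
The four functions $\underline G\pm M_1$ and $\underline G\pm M_2$ are positive for $0\le z<1$.
\end{lemma}

\begin{proof}
\emph{Step 1.} By \eqref{e:ell} and \eqref{e:slope},
$$\underline G-M_2=\frac5{12}+\dot w+\frac{1-\ell}8>0.$$
Here we use that $\ell<1$ for $z>0$, while $\dot w=\frac3{10}$ at $z=0$.\medskip

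\noindent\emph{Step 2.} Since $\ell\le1$ and $1/s\ge1+z$,
$$\underline G+M_2=\frac1s-\frac{\ell(1+z)}{8s}-\frac{13}{24}-\dot w\ge\frac3{4s}-\frac5{12}-\dot w\ge\frac13+\frac34z-\dot w\ge\frac1{30}.$$

\noindent\emph{Step 3.} Using $1-tz=s(1+2z)$, we find
$$\underline G-M_1=\frac{10}3z-\frac23+\ell(1+2z)+\frac w{sz}.$$
If $z\le\frac12$, then $\ell(1+2z)\ge s(1+2z)\ge1$ and $\frac w{sz}\ge\frac{w_2}{sz}\ge-\frac3{10}-\frac{27}{20}z$. So the sum is at least $\frac1{30}$. If $z\ge\frac12$, then $\frac w{sz}=-\frac5{12z}\ge-\frac56$, and the sum is at least $\frac16$.\medskip

\noindent\emph{Step 4.} Finally,
$$s\,(\underline G+M_1)=z-\frac53\,st-\ell\Big(\frac54+z-2z^2\Big)-\frac wz.$$
The last bracket is positive. So the upper bound in \eqref{e:ell} gives $s(\underline G+M_1)\ge P(z)-w/z$, where
$$P(z)=\frac5{12}-\frac{35}8z+\frac{145}{24}z^2-\frac{35}{48}z^3-\frac14z^4-\frac16z^5.$$
On $[0,1]$ we have $P''\ge\frac{145}{12}-\frac{35}8-3-\frac{10}3>0$. Hence the functions
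$$P_1=P-\frac{w_1}z=P+\frac5{12}\Big(\frac1z-1\Big),\qquad P_2=P-\frac{w_2}z=P+\frac3{10}+\frac38z$$
are convex on $(0,1]$. Direct evaluation gives
$$P_1(0.55)=0.0263\ldots,\qquad P_1'(0.55)=-0.0109\ldots,$$
$$P_2(0.36)=0.0204\ldots,\qquad P_2'(0.36)=0.0058\ldots$$
A convex function lies above its tangent lines, so $P_1$ and $P_2$ exceed $\frac1{100}$ on $(0,1]$. The regularization changes $w/z$ by at most $\frac1{400}$. Thus
\[s(\underline G+M_1)\ge\min\{P_1,P_2\}-\tfrac1{400}>\tfrac3{400}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two-point}]
By \eqref{e:CS}, \eqref{e:decomposition}, and Lemmas \ref{l:G} and \ref{l:four},
$$G\,(1-\xi\cdot\eta)-(N-G)\,\xi\cdot\eta+K\ge\underline G-\max\{|M_1|,|M_2|\}>0$$
whenever $x\ne y$. At antipodal points the first inequality follows by continuity. By the growth assumption, the set $\{x=y\}$ is negligible for $V\otimes V$, and the second and third terms on the left are integrable. Integrating and using Lemma \ref{l:null}, we obtain \eqref{e:two-point}.
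\end{proof}

\appendix
\section{On the Neumann functions of an almost flat half-sphere}\label{s:green}

Let $\Sigma=\{x\in\Sp^4:x_5>\varphi(x')\}$, where $\varphi$ is one-homogeneous and $\delta$-Lipschitz with $\delta\le1/10$. The kernels $G_\Sigma$ and $N_\Sigma$ solve, with homogeneous Neumann conditions,
$$\big(-\Delta+\tfrac94\big)G_\Sigma(\cdot,y)=\delta_y,\qquad-\Delta N_\Sigma(\cdot,y)=\delta_y-|\Sigma|^{-1},\qquad\int_\Sigma N_\Sigma(\cdot,y)=0.$$
The following properties hold on $\overline\Sigma\times\overline\Sigma$, with universal constants.
\begin{enumerate}
\item[(A1)] $C^{-1}|x-y|^{-2}\le G_\Sigma\le C|x-y|^{-2}$ and $|N_\Sigma|\le C|x-y|^{-2}$.
\item[(A2)] $|N_\Sigma-G_\Sigma|\le C\log\big(4/|x-y|\big)$.
\item[(A3)] If $y_0\in\overline\Sigma$, $0<r\le2$, and $U\subset\overline\Sigma\cap B_r(y_0)$ is measurable, then
$$\int_U|\nabla_xN_\Sigma(x,y)|\,dx\le C\Big(\frac{|U|}{r^4}\Big)^{1/5}\frac{r^3}{(r+|y-y_0|)^2}.$$
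\item[(A4)] As $\delta\to0$, the kernels converge, uniformly away from the diagonal, to those of the half-sphere. On the equator these are $\kappa G$ and $\kappa N+c$, where $\kappa>0$ and $c$ are constants and $G$, $N$ are given by \eqref{e:kernels}.
\end{enumerate}

To see this, compose $x\mapsto(x',x_5-\varphi(x'))$ with the radial projection. This gives a $(1+C\delta)$-bi-Lipschitz map of $\Sigma$ onto the half-sphere. After an even reflection, both problems become divergence-form equations on $\Sp^4$, whose coefficients are $C\delta$-close in $L^\infty$ to those of the round metric.

Property (A1) is then the classical estimate for Green functions \cite{LSW,GW}. Property (A2) follows from (A1) and the resolvent identity
$$N_\Sigma(x,y)-G_\Sigma(x,y)=\frac94\int_\Sigma G_\Sigma(x,p)N_\Sigma(p,y)\,dp-\frac4{9|\Sigma|}.$$
Caccioppoli's inequality, applied on dyadic annuli around $y$ when $|y-y_0|\le4r$ and on $B_{2r}(y_0)$ otherwise, gives
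$$\Big(r^{-4}\int_{\Sigma\cap B_r(y_0)}|\nabla_xN_\Sigma|^{5/4}dx\Big)^{4/5}\le\frac C{r\,(r+|y-y_0|)^2},$$
and (A3) follows by H\"older's inequality. Finally, the De Giorgi--Nash estimate makes the kernels equicontinuous away from the diagonal, and the convergence of the coefficients identifies their limits. On the equator, the Neumann functions of the half-sphere are twice the Green functions of $\Sp^4$. This gives (A4).

\end{document}
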